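# Extension dimension one and arbitrary representation dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Ma and Huang proved that the extension dimension of an artin algebra is at most its representation dimension minus two. We refine this inequality by allowing only those extensions that stay exact under the inverse Nakayama functor, and we show that the refinement is stronger by an arbitrary amount. For every $d\ge1$ we construct an algebra of extension dimension $1$, global dimension at most $3$ and representation dimension $d+2$, for which the refined bound is exact. This determines all possible pairs of extension and representation dimensions. It also shows that a single tilt can change the representation dimension arbitrarily. Finally, we exhibit commutative local algebras of Loewy length $\ell$ and representation dimension $2\ell-1$.

## 1. Known results and new results

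Modules are finitely generated right modules, $D$ is the standard duality, and $k$ is an arbitrary field. Let $\Lambda$ be a non-semisimple artin algebra.

- The *representation dimension* $\operatorname{rep.dim}\Lambda$ is the minimum of $\operatorname{gl.dim}\operatorname{End}(M)$ over all generator-cogenerators $M$ [A].
- The *extension dimension* $\operatorname{ext.dim}\Lambda$ is the least $n$ such that, for some module $T$, every module is a summand of a module with a filtration of length $n+1$ with factors in $\operatorname{add}T$ [B].
- The *weak resolution dimension* $\operatorname{w.resol.dim}\Lambda$ is the least $n$ such that, for some module $M$, every module $X$ has an exact sequence $0\to M_n\to\dots\to M_0\to X\to0$ with $M_i\in\operatorname{add}M$ [O].

### Previous work

The main theorem of Zheng, Ma and Huang [ZMH, Theorem 3.5] gives
$$\operatorname{ext.dim}\Lambda\le\operatorname{w.resol.dim}\Lambda\le\operatorname{rep.dim}\Lambda-2. \tag{1}$$
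They state the first inequality as an equality. The later papers [ZZ, Z] state this equality for Iyama's version [I2] of the weak resolution dimension, in which $X$ need only be a summand of the resolved module. We use only (1), and our results hold for both versions. Zheng [Z] also identifies $\operatorname{ext.dim}\Lambda+2$ with Rouquier's weak representation dimension.

Equality holds throughout (1) for the standard examples of large representation dimension: exterior algebras (Rouquier [R1]) and Beilinson algebras (Oppermann [O], improving Krause and Kussin [KK]). It also holds for tame algebras over algebraically closed fields, which have representation dimension at most three by the recent preprint [CCWX]. Another general lower bound is Rouquier's inequality $\operatorname{rep.dim}\Lambda\ge\dim D^b(\operatorname{mod}\Lambda)$. I know of no earlier example with $\operatorname{ext.dim}\Lambda<\operatorname{rep.dim}\Lambda-2$.

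### New results

Call an exact sequence **$\nu$-exact** if it remains exact under $\nu^{-1}=\operatorname{Hom}_\Lambda(D\Lambda,-)$. Put $[T]_1=\operatorname{add}T$. Let $[T]_{n+1}$ consist of the middle terms of $\nu$-exact sequences $0\to T_0\to Y\to Y'\to0$ with $T_0\in\operatorname{add}T$ and $Y'\in[T]_n$. We define two invariants.

- $\operatorname{ext.dim}_\nu\Lambda$ is the least $n$ such that, for some $T$, every module is a summand of a module in $[T]_{n+1}$.
- $\operatorname{res.dim}_\nu\Lambda$ is the least $n$ such that, for some $M$, every module is a summand of a module $Y$ with a $\nu$-exact sequence $0\to M_n\to\dots\to M_0\to Y\to0$, where $M_i\in\operatorname{add}M$.

**Theorem A.** For every non-semisimple artin algebra,
$$\operatorname{ext.dim}\Lambda\le\operatorname{ext.dim}_\nu\Lambda=\operatorname{res.dim}_\nu\Lambda\le\operatorname{rep.dim}\Lambda-2 .$$

The proof carries the argument of [ZMH] over to an exact structure of Auslander and Solberg. The substance of this paper is that the refined bound can be computed, and is exact, in cases where (1) is arbitrarily far from the truth.

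**Theorem B.** For every $d\ge1$ there is a finite-dimensional $k$-algebra $\Lambda_d$ with $2d+4$ simple modules and global dimension at most $3$ such that
$$\operatorname{ext.dim}\Lambda_d=\operatorname{w.resol.dim}\Lambda_d=1,\qquad \operatorname{ext.dim}_\nu\Lambda_d=d,\qquad\operatorname{rep.dim}\Lambda_d=d+2 .$$
Moreover, $\Lambda_d$ has a cotilting module of injective dimension at most one whose endomorphism algebra has global dimension at most $2$ and representation dimension at most $5$. In particular, $\dim D^b(\operatorname{mod}\Lambda_d)\le2$.

For these algebras the earlier bounds give only $\operatorname{rep.dim}\Lambda_d\ge3$. The theorem shows that the representation dimension is not bounded above by any function of the extension, weak resolution, global and derived dimensions.

**Corollary.** The pairs $(\operatorname{ext.dim}\Lambda,\operatorname{rep.dim}\Lambda)$ of non-semisimple finite-dimensional $k$-algebras are exactly $(0,2)$ and the pairs $(e,r)$ with $1\le e\le r-2$. The same holds with $\operatorname{w.resol.dim}$ in place of $\operatorname{ext.dim}$.

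Unbounded gaps also occur for commutative algebras.

**Theorem C.** Let $n=2\ell-1\ge3$, and let $A$ be the even part of the exterior algebra $\bigwedge(k^n)$. It is a commutative local algebra of Loewy length $\ell$, and
$$\operatorname{rep.dim}A=\operatorname{ext.dim}_\nu A+2=2\ell-1 .$$

For comparison, $\operatorname{ext.dim}A\le\ell-1$ by [B]. The representation dimension of a self-injective algebra is at most its Loewy length [A]. Theorem C shows that no bound of the form "Loewy length plus a constant" holds in general.

## 2. The refined inequality and a test for lower bounds

We use Auslander's criterion ([A], [EHIS, Lemma 2.1]). For a generator-cogenerator $M$ and $n\ge 0$, one has $\operatorname{gl.dim}\operatorname{End}(M)\le n+2$ if and only if every module $X$ has an exact sequence
$$0\to M_n\to\dots\to M_0\to X\to0,\qquad M_i\in\operatorname{add}M,$$
that stays exact under $\operatorname{Hom}(M,-)$. We call such a sequence an *$M$-resolution of length $n$*.

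**Proof of Theorem A.** The first inequality is clear. The last follows from Auslander's criterion, because $D\Lambda\in\operatorname{add}M$.

Put $G=\Lambda\oplus D\Lambda$ and $J=D\Lambda\oplus\tau D\Lambda$. By [AS, §1] and [DRSS], the $\nu$-exact short exact sequences form an exact structure with enough projectives and enough injectives. These are $\operatorname{add}G$ and $\operatorname{add}J$, respectively. Write $\Omega$ and $\Sigma$ for chosen syzygies and cosyzygies in this structure. By Schanuel's lemma and the horseshoe lemma, every module in $[T]_n$ has a syzygy in $[\Omega T\oplus G]_n$ and a cosyzygy in $[\Sigma T\oplus J]_n$. The equality follows from the next two claims. We prove both by induction on $n$, the case $n=0$ being trivial.

*Every $Y\in[T]_{n+1}$ has a $\nu$-exact resolution of length $n$ by $\operatorname{add}(G\oplus T\oplus\dots\oplus\Omega^nT)$.*

Take $0\to T_0\to Y\to Y'\to0$ as in the definition. Take a $\nu$-exact sequence $0\to K\to G'\to Y'\to0$ with $G'\in\operatorname{add}G$ and $K\in[\Omega T\oplus G]_n$. The pullback gives a $\nu$-exact sequence $0\to K\to T_0\oplus G'\to Y\to0$. Now apply induction to $K$.

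*If $Y$ has a $\nu$-exact resolution of length $n$ by $\operatorname{add}M$, then $Y\oplus J'\in[T_n]_{n+1}$ for some $J'\in\operatorname{add}J$, where $T_n=J\oplus M\oplus\dots\oplus\Sigma^nM$.*

Let $K=\ker(M_0\to Y)$. By induction, $K\oplus J''\in[T_{n-1}]_n$ for some $J''\in\operatorname{add}J$. Take a $\nu$-exact sequence $0\to K\oplus J''\to J'\to C\to0$ with $J'\in\operatorname{add}J$ and $C\in[T_n]_n$. Its pushout along $K\oplus J''\to M_0\oplus J''$ is a $\nu$-exact sequence $0\to M_0\oplus J''\to Y\oplus J'\to C\to0$. ∎

For an object $G$ of a triangulated category, let $\langle G\rangle_s$ consist of the summands of objects built by extensions from $s$ finite sums of shifts of $G$. The definitions give the following principle.

> **(∗)** Let $\Phi$ be an additive functor from $\operatorname{mod}\Lambda$ to a triangulated category that turns $\nu$-exact short exact sequences into triangles. If $r=\operatorname{ext.dim}_\nu\Lambda$, then there is a module $T$ such that $\Phi X\in\langle\Phi T\rangle_{r+1}$ for all $X$.

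The next lemma is Rouquier's generic freeness argument [R1, R2]; see also [KK, O].

**Lemma 1.** Let $R=k[t_1,\dots,t_d]$ with $d\ge1$. Let $G$ be a complex of $R$-modules whose cohomology modules are finitely generated and fall into finitely many isomorphism classes. Then $R/\mathfrak p\notin\langle G\rangle_d$ in $D(R)$ for some maximal ideal $\mathfrak p$.

**Proof.** Choose $0\ne g\in R$ such that all $H^i(G)[1/g]$ are free, and choose a maximal ideal $\mathfrak p$ not containing $g$. Then $G_{\mathfrak p}$ is isomorphic in $D(R_{\mathfrak p})$ to a direct sum of shifts of free modules. So a morphism that vanishes on cohomology is killed by every functor $\operatorname{Hom}(G_{\mathfrak p}[j],-)$. By the ghost lemma [R2], a composite of $d$ such morphisms is zero if its source lies in $\langle G_{\mathfrak p}\rangle_d$.

Put $\kappa=R/\mathfrak p$. Its minimal free resolution over $R_{\mathfrak p}$ gives connecting morphisms $\kappa\to\Omega\kappa[1]\to\dots\to\Omega^d\kappa[d]$. Each vanishes on cohomology. Their composite is nonzero because $\operatorname{pd}\kappa=d$. ∎

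## 3. The construction

Let $B=kQ/\mathfrak b$, where $Q$ is a finite acyclic quiver and $\mathfrak b$ is an admissible ideal. Paths are composed from left to right. Add to $Q$ a vertex $\omega$ and one arrow $w_i\colon i\to\omega$ for every vertex $i$ of $Q$. Let $H$ be the path algebra of the enlarged quiver. Then
$$\mathfrak a=\mathfrak b\oplus He_\omega$$
is an ideal of the hereditary algebra $H$, and $H/\mathfrak a=B$. Define
$$\Lambda=\Lambda(B)=\begin{pmatrix}H&D\mathfrak a\\0&H\end{pmatrix}.$$
Replacing $\mathfrak a$ by $H$ would give the familiar duplicated algebra of $H$.

A triangular matrix algebra whose diagonal blocks have global dimensions $a$ and $b$ has global dimension at most $a+b+1$. Hence $\operatorname{gl.dim}\Lambda\le3$.

We use freely that submodules of projective $H$-modules are projective and that quotients of injective $H$-modules are injective. The ideal $\mathfrak a$ contains $e_\omega$ and all $w_i$, and right multiplication by $w_i$ is injective on $He_i$. Therefore
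$$\text{no nonzero element of a projective $H$-module is killed by }\mathfrak a. \tag{2}$$

### 3.1. The modules

For an $H$-module $W$, put $V(W)=\operatorname{Hom}_H(DH,W)$. This functor is an equivalence from injective to projective $H$-modules, and it vanishes on modules without injective summands. In particular, $V(W)$ is always projective.

For projective left modules $Y$ there is a natural isomorphism $\operatorname{Hom}_H(DY,W)\cong V(W)\otimes_HY$. Applied to the inclusion $\mathfrak a\subseteq H$, it identifies $\operatorname{Hom}_H(D\mathfrak a,W)$ with $V(W)\mathfrak a\subseteq V(W)$.

A $\Lambda$-module is thus a triple $X=(U,W,f)$, where $U,W$ are $H$-modules and
$$f\colon U\to V=V(W)\quad\text{is $H$-linear with}\quad f(U)\subseteq V\mathfrak a .$$
We omit $f$ when it is zero or canonical. Then
$$\Lambda=P\oplus(0,H),\qquad D\Lambda=(DH,0)\oplus I,\qquad\text{where } P=(H,D\mathfrak a),\quad I=(\mathfrak a,DH).$$
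The structure map of $I$ is the inclusion $\mathfrak a\subseteq H$. For $X=(U,W,f)$ we have
$$\operatorname{Hom}(P,X)=U,\qquad\operatorname{Hom}((0,H),X)=W,\qquad\operatorname{Hom}((0,DH),X)=V,$$
and
$$\widehat U:=\operatorname{Hom}(I,X)=\{(\alpha,v)\in\operatorname{Hom}_H(\mathfrak a,U)\oplus V:\ f\alpha(y)=vy\text{ for all }y\in\mathfrak a\}. \tag{3}$$

Call $X$ **special** if $W$ is an injective module and $f$ is a monomorphism. A special module amounts to a projective $H$-module $V$ with a submodule $U\subseteq V\mathfrak a$, and we write $X=[U\subseteq V]$. In this case
$$\widehat U=\{v\in V: v\mathfrak a\subseteq U\},$$
and $N(X):=\widehat U/U$ is a $B$-module. There are no nonzero maps from a module $(U',0)$ to a special module.

**Lemma 2.** Every $\Lambda$-module is a direct sum of a module $(U,0)$, a module $(0,W)$ and a special module.

**Proof.** The image of $f$ is projective, so $(\ker f,0)$ splits off. Write $W=W'\oplus W''$, where $W'$ is injective and $W''$ has no injective summand. Since $V(W'')=0$, the module $(0,W'')$ splits off too. What remains is special. ∎

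For a projective $H$-module $U$, put
$$P(U)=(U,U\otimes_HD\mathfrak a)\in\operatorname{add}P,\qquad I(U)=[U\mathfrak a\subseteq U]\in\operatorname{add}I .$$
Maps from $P(U)$ to $X$ correspond to $H$-linear maps from $U$ to the first component of $X$. We fix the generator-cogenerator
$$M=\Lambda\oplus D\Lambda\oplus(H,0)\oplus(0,DH).$$

**Lemma 3.** The modules $(U,0)$ and $(0,W)$ have $M$-resolutions of length one.

**Proof.** We may assume that $U$ and $W$ have no injective summands, since such summands give modules in $\operatorname{add}M$. Projective resolutions over $H$ give exact sequences
$$0\to(U_1,0)\to(U_0,0)\to(U,0)\to0,\qquad0\to(0,W_1)\to(0,W_0)\to(0,W)\to0 .$$
Let $(U',W',f')$ be an indecomposable summand of $M$.

A map from it to $(U,0)$ is just a map $U'\to U$. Either $U'$ is projective and the map lifts, or $U'$ is injective and the map is zero.

A map from it to $(0,W)$ is zero if $W'$ is injective. Otherwise the summand lies in $\operatorname{add}(0,H)$, so the map lifts. ∎

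**Proposition 4.** $\operatorname{w.resol.dim}\Lambda\le1$.

**Proof.** By Lemmas 2 and 3 it suffices to treat $X=[U\subseteq V]$. The natural map $P(U)\oplus[0\subseteq V]\to X$ is bijective on first components. On second components it is a split epimorphism of injective modules. Its kernel therefore lies in $\operatorname{add}(0,DH)$. ∎

The sequence just constructed need not be $\nu$-exact. We now show that the homological algebra of $B$ controls the lengths of the $\nu$-exact resolutions.

### 3.2. An upper bound

**Lemma 5.** If $U$ is projective and $P(U)$ is special, then $N(P(U))=0$.

**Proof.** We prove the following for every projective $U$: if $v\in V(U\otimes D\mathfrak a)$ and $v\mathfrak a\subseteq\operatorname{im}f$, then $v\in\operatorname{im}f$. This property passes to sums and summands, so we may take $U=H$.

Then $V(D\mathfrak a)=\operatorname{Hom}_{H^{\rm op}}(\mathfrak a,H)$, with right action $(\beta h)(x)=\beta(x)h$. The structure map is given by $f(h)(x)=xh$.

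Suppose $\beta\mathfrak a\subseteq\operatorname{im}f$. Then $\beta e_\omega\in\operatorname{im}f$. For a vertex $i$ of $Q$, write $\beta w_i=f(h)$ with
$$h=ce_\omega+\sum_jh_jw_j,\qquad c\in k,\quad h_j\in He_j .$$
Thus $\beta(x)w_i=xh$ for all $x\in\mathfrak a$. Taking $x=e_\omega$ gives $c=0$, because $\beta(e_\omega)\in e_\omega H=ke_\omega$. Comparing the paths with last arrow $w_i$ now gives $\beta(x)e_i=xh_i$ for all $x$. So $\beta e_i\in\operatorname{im}f$ for every $i$, and hence $\beta\in\operatorname{im}f$. ∎

**Proposition 6.** If $X$ is special and $\operatorname{pd}_BN(X)\le s$, where $s\ge0$, then $X$ has an $M$-resolution of length $s+1$.

**Proof.** Let $X=[U\subseteq V]$. The $H$-module $\widehat U$ is projective. Hence $\widehat U=V_1\oplus V_2$, where $V_1\to N(X)$ is a projective cover over $H$ and $V_2\subseteq U$. Then $V_1/V_1\mathfrak a\to N(X)$ is a projective cover over $B$.

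If $s=0$, this cover is an isomorphism, so $U=V_1\mathfrak a\oplus V_2$. In that case put $U'=V_2$. If $s>0$, put $U'=U$. The inclusions induce a map
$$p\colon M_0=I(V_1)\oplus P(U')\oplus[0\subseteq V]\longrightarrow X .$$
The module $P(U')$ is special, because the inclusion $U'\subseteq V$ factors through its structure map. So $M_0$ is special.

The map $p$ is onto on first components and split onto on second components. It is onto under $\operatorname{Hom}(I,-)$, because $V_1+U'=\widehat U$. The modules $(H,0)$ and $(DH,0)$ have no nonzero maps to $X$. Thus $\operatorname{Hom}(M,p)$ is surjective.

Let $X_1=\ker p$. Its second component is injective, since $p$ splits on second components. Its structure map is a restriction of that of $M_0$. Hence $X_1$ is special.

If $s=0$, the first component of $X_1$ is zero. Then $X_1\in\operatorname{add}(0,DH)$, and we are done.

Suppose $s>0$. By (2) and Lemma 5, $N(M_0)=V_1/V_1\mathfrak a$. Both $\operatorname{Hom}(P,-)$ and $\operatorname{Hom}(I,-)$ are exact on $0\to X_1\to M_0\to X\to0$. The snake lemma therefore gives an exact sequence
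$$0\to N(X_1)\to V_1/V_1\mathfrak a\to N(X)\to0 .$$
So $\operatorname{pd}_BN(X_1)\le s-1$, and induction completes the proof. ∎

### 3.3. Recovering the $B$-modules

**Proposition 7.** There is an additive functor $C\colon\operatorname{mod}\Lambda\to D^b(\operatorname{mod}B)$ that turns $\nu$-exact short exact sequences into triangles and whose essential image contains every $B$-module.

**Proof.** *Step 1: the complex.* Let $X=(U,W,f)$ be arbitrary. The space $\widehat U$ in (3) is an $H$-module via $(\alpha,v)h=(\alpha(h\,\cdot),vh)$. Define $H$-linear maps
$$\eta\colon U\to\widehat U,\quad u\mapsto(y\mapsto uy,\ f(u)),\qquad\qquad\mu\colon\widehat U\otimes_k\mathfrak a\to U,\quad(\alpha,v)\otimes y\mapsto\alpha(y).$$
For $z\in\widehat U$, $u\in U$, $h\in H$ and $y\in\mathfrak a$, they satisfy
$$\eta\mu(z\otimes y)=zy,\qquad\mu(\eta(u)\otimes y)=uy,\qquad\mu(zh\otimes y)=\mu(z\otimes hy). \tag{4}$$

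Let $F=\widehat U\otimes_kH$, and let $\pi\colon F\to\widehat U$ be multiplication. Note that $F\mathfrak a=\widehat U\otimes_k\mathfrak a$. Put
$$K=\{(u,z)\in U\oplus F:\eta(u)=\pi(z)\},\qquad K_0=\{(\mu(z),z):z\in F\mathfrak a\}.$$
By (4), $K_0\subseteq K$. For $(u,z)\in K$ and $y\in\mathfrak a$, the identities (4) give $\mu(zy)=\mu(\pi(z)\otimes y)=uy$. So $K\mathfrak a\subseteq K_0$, and projection induces a map of $B$-modules
$$\partial\colon K/K_0\to F/F\mathfrak a .$$
The map $K\to F$ is the pullback of $\eta$ along the surjection $\pi$, and it sends $K_0$ isomorphically onto $F\mathfrak a$. Hence $\ker\partial\cong\ker\eta$ and $\operatorname{coker}\partial\cong\operatorname{coker}\eta$.

Next take the functorial injective resolution $0\to W\to J^0\to J^1\to0$ with $J^0=\operatorname{Hom}_k(H,W)$. Put $V^j=V(J^j)$, so that $V=\ker(V^0\to V^1)$. Define
$$C(X)=\bigl(K/K_0\xrightarrow{\ \partial\ }F/F\mathfrak a\longrightarrow V^0/V^0\mathfrak a\longrightarrow V^1/V^1\mathfrak a\bigr)$$
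in degrees $-2,-1,0,1$. The middle map is induced by $F\to\widehat U\to V\subseteq V^0$. This is a complex because $f(U)\subseteq V\mathfrak a$, and it is functorial in $X$.

*Step 2: exactness.* The functors $U$, $W$ and $\widehat U$ are exact on $\nu$-exact sequences. Hence so are $F$ and $K_0\cong F\mathfrak a$. So is $K$, being the kernel of a surjection $U\oplus F\to\widehat U$. It follows that $K/K_0$ and $F/F\mathfrak a$ are exact on these sequences.

The functors $J^0$ and $J^1$ are exact with injective values, so they produce split exact sequences. Therefore $C$ takes $\nu$-exact short exact sequences to short exact sequences of complexes.

*Step 3: the image.* If $X$ is special, then $\eta$ is injective and $0\to V\to V^0\to V^1\to0$ is split exact. Thus in $D^b(\operatorname{mod}B)$,
$$C(X)\cong\bigl(N(X)\to V/V\mathfrak a\bigr),\quad\text{in degrees }-1,0 . \tag{5}$$

Let $L$ be a $B$-module. Extend it to an $H$-module $Y$ by putting $Ye_\omega=\bigoplus_iLe_i$ and letting $w_i$ act as the inclusion of the $i$-th summand. Then $Y\mathfrak a=Ye_\omega$, so $Y/Y\mathfrak a=L$. Also, no nonzero element of $Y$ is killed by $\mathfrak a$.

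Write $Y=V/V'$ with $V$ projective. Put $U=V'\cap V\mathfrak a$ and $X=[U\subseteq V]$. Clearly $V'\subseteq\widehat U$. Conversely, if $v\mathfrak a\subseteq U$, then the image of $v$ in $Y$ is killed by $\mathfrak a$, so $v\in V'$. Hence
$$N(X)=V'/(V'\cap V\mathfrak a).$$
This module embeds in $V/V\mathfrak a$ with cokernel $Y/Y\mathfrak a=L$. By (5), $C(X)\cong L$. ∎

## 4. Proof of Theorem B and the corollary

Let $B$ be the Beilinson algebra. Its quiver has vertices $0,\dots,d$, with arrows $x_0,\dots,x_d$ from $i$ to $i+1$ for each $i<d$. Its relations are $x_ax_b=x_bx_a$. Put $\Lambda_d=\Lambda(B)$. This algebra has $2(d+2)$ simple modules and global dimension at most $3$.

**The upper bound.** A $B$-module supported on the vertices $\ge j$ has its syzygy supported on the vertices $\ge j+1$. Its projective dimension is therefore at most $d-j$. In particular, $\operatorname{gl.dim}B\le d$.

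Let $X=[U\subseteq V]$ be special, and consider the map $N(X)\to V/V\mathfrak a$. Its kernel is a subquotient of $V\mathfrak a$, so it vanishes at the vertex $0$, because $\mathfrak ae_0=0$. Its image is a submodule of a projective $B$-module. Both have projective dimension at most $d-1$, and hence so does $N(X)$.

By Lemmas 2 and 3 and Proposition 6, every $\Lambda_d$-module has an $M$-resolution of length $d$. Thus $\operatorname{rep.dim}\Lambda_d\le d+2$.

**The lower bound.** Let $R=k[t_1,\dots,t_d]$ and $t_0=1$. Let $Z$ be the $B$-$R$-bimodule with $e_iZ=R$ for all $i$, on which each arrow $x_j$ acts as multiplication by $t_j$. Put
$$\Psi=-\otimes_B^{\mathbf L}Z\colon D^b(\operatorname{mod}B)\to D^b(\operatorname{mod}R).$$

Let $\mathfrak p\subset R$ be a maximal ideal. The field $\kappa=R/\mathfrak p$ is finite over $k$. Let $c_j\in\kappa$ be the image of $t_j$.

Over $S=\kappa[x_0,\dots,x_d]$, the Koszul complex on the elements $x_j-c_jx_0$, for $1\le j\le d$, is a graded free resolution with $i$-th term $S(-i)^{\binom di}$. The components of degrees $0,\dots,d$ of a graded $S$-module form a $B$-module, and $S(-i)$ gives $\kappa\otimes_ke_iB$. So this Koszul complex yields a projective resolution of a $B$-module $L_{\mathfrak p}$. Tensoring the resolution with $Z$ gives the Koszul complex of $\kappa[t_1,\dots,t_d]$ on the elements $t_j-c_j$. Hence $\Psi L_{\mathfrak p}\cong R/\mathfrak p$.

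Let $r=\operatorname{ext.dim}_\nu\Lambda_d$. By Proposition 7 and (∗), there is a module $T$ such that $R/\mathfrak p\in\langle\Psi C(T)\rangle_{r+1}$ for every $\mathfrak p$. Lemma 1 gives $r\ge d$. Theorem A and the upper bound now give
$$\operatorname{ext.dim}_\nu\Lambda_d=d,\qquad\operatorname{rep.dim}\Lambda_d=d+2 .$$
In particular, $\Lambda_d$ is representation-infinite, so $\operatorname{ext.dim}\Lambda_d\ge1$. Proposition 4 and (1) give $\operatorname{ext.dim}\Lambda_d=\operatorname{w.resol.dim}\Lambda_d=1$.

**The cotilting module.** We use a tilt of the kind studied by Ladkani [L]. The exact functor $(U,W,f)\mapsto U$ has the exact right adjoint $U\mapsto(U,0)$. Hence
$$\operatorname{Ext}^i_{\Lambda_d}((U,W,f),(H,0))=\operatorname{Ext}^i_H(U,H).$$
It follows that $I\oplus(H,0)$ has injective dimension at most one and no self-extensions. It has $2(d+2)$ non-isomorphic indecomposable summands, so it is a cotilting module. Its endomorphism algebra is
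$$\Lambda'=\begin{pmatrix}H&Y\\0&H\end{pmatrix},\qquad Y=\operatorname{Hom}_H(\mathfrak a,H).$$

The bimodule $Y$ is projective on the left. So the $\Lambda'$-modules $(0,W)$ and $(U,U\otimes_HY)$ have projective dimension at most one. Hence the modules $(U,0)$ have projective dimension at most two, and $\operatorname{gl.dim}\Lambda'\le2$. The algebras $\Lambda_d$ and $\Lambda'$ are derived equivalent, and the derived dimension is at most the global dimension [KK]. Thus $\dim D^b(\operatorname{mod}\Lambda_d)\le2$.

We claim that $\operatorname{Hom}_{\Lambda'}(D\Lambda',\Lambda')=0$. We have $D\Lambda'=(DH,0)\oplus(DY,DH)$. The structure map $DY\otimes_HY\to DH$ is dual to the action map $H\to\operatorname{End}_{H^{\rm op}}(Y)$. The action map is injective: $Yh=0$ implies $h\mathfrak a=0$, and then $h=0$ by (2). So the structure map is onto. Thus $D\Lambda'$ is generated by its first component $DH\oplus DY$, which is an injective $H$-module.

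The first component of $\Lambda'$ is $H$. So it suffices to show that $H$ has no nonzero projective-injective module. By (2), the socle of a projective $H$-module is concentrated at $\omega$. The only indecomposable candidate is therefore $D(He_\omega)$. This module has dimension greater than one at the source $0$, while indecomposable projectives have dimension at most one there. This proves the claim.

As in Xi [X], it follows that $\operatorname{End}(\Lambda'\oplus D\Lambda')$ is triangular with both diagonal blocks isomorphic to $\Lambda'$. Hence $\operatorname{rep.dim}\Lambda'\le2+2+1=5$. ∎

**Proof of the corollary.** The conditions $\operatorname{ext.dim}\Lambda=0$, $\operatorname{w.resol.dim}\Lambda=0$ and $\operatorname{rep.dim}\Lambda=2$ each say that $\Lambda$ is representation-finite. The representation dimension is always finite [I1]. With (1), this shows that only the listed pairs can occur.

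The algebra $k[x]/(x^2)$ realizes $(0,2)$. The algebra $\bigwedge(k^{e+1})$ has extension and weak resolution dimension $e$ and representation dimension $e+2$ ([R1], [ZMH, Corollary 3.9]). Each of these invariants of a product of algebras is the maximum over the factors. So $\Lambda_{r-2}\times\bigwedge(k^{e+1})$ realizes $(e,r)$ whenever $1\le e\le r-2$. ∎

## 5. Proof of Theorem C

Write $E=\bigwedge(k^n)=E^+\oplus E^-$ for the decomposition by parity, so that $A=E^+$. Write $\bigwedge^i$ for the component of degree $i$. The power $\operatorname{rad}^sA$ is the sum of the even components of degree at least $2s$, so $A$ has Loewy length $\ell$.

Since $n$ is odd, multiplication followed by projection to $\bigwedge^n$ gives $E^-\cong DA$. Thus
$$E\cong A\oplus DA\quad\text{as $A$-modules.}$$

### The lower bound

The functor $\mathcal F=\operatorname{Hom}_A(E,-)\colon\operatorname{mod}A\to\operatorname{mod}E$ takes $\nu$-exact sequences to exact sequences.

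Put $d=n-1$ and $R=k[t_1,\dots,t_d]$. Let $x_0,\dots,x_d$ be a basis of $k^n$. The element $\xi=x_0+\sum_{j\ge1}t_jx_j$ of $E\otimes R$ has square zero. For an $E$-module $Y$, let $\Theta Y$ be the complex with $Y\otimes_kR$ in every degree and with right multiplication by $\xi$ as differential. This is an affine form of the Bernstein–Gelfand–Gelfand construction. The functor $\Theta$ is exact, and its values satisfy the hypothesis of Lemma 1.

For a maximal ideal $\mathfrak p$, take $\kappa$ and $c_j$ as in Section 4, and put
$$Y=(E\otimes_k\kappa)\Big/\Bigl(x_0+\sum_{j\ge1} c_jx_j\Bigr)\cong\textstyle\bigwedge_\kappa(x_1,\dots,x_d).$$
On $Y\otimes R$, the element $\xi$ acts as $\sum_j(t_j-c_j)x_j$. So $\Theta Y$ is the direct sum of all shifts of the Koszul complex of $\kappa[t_1,\dots,t_d]$ on the elements $t_j-c_j$. In particular, $R/\mathfrak p$ is a summand of $\Theta Y$ in $D(R)$.

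Consider the $E$-linear map
$$\theta\colon Y\to\mathcal F(Y^+),\qquad\theta(y)(b)=(yb)^+,$$
where $+$ denotes the even part. Its kernel is a submodule of $Y$ contained in $Y^-$. The socle of $Y$ lies in the even degree $d$, so $\theta$ is injective.

Give $\mathcal F(Y^+)$ the $\mathbb Z/2$-grading with even part $\operatorname{Hom}_A(E^+,Y^+)$ and odd part $\operatorname{Hom}_A(E^-,Y^+)$. Then $\theta$ is graded and bijective on even parts. Its cokernel is concentrated in odd degree, so it is killed by every $x_j$. We obtain an exact sequence
$$0\to Y\to\mathcal F(Y^+)\to k^s\to0$$
for some $s$.

Let $r=\operatorname{ext.dim}_\nu A$. By (∗) and this sequence, there is a module $T$ such that
$$R/\mathfrak p\in\langle\Theta\mathcal F(T)\oplus\Theta k\rangle_{r+2}\quad\text{for all }\mathfrak p .$$
Lemma 1 gives $r+2\ge d+1=n$.

### The upper bound

We use the layer method of Auslander and Iyama [A, I1], in the form given by Ringel [Ri]. Put $M_1=k$. For $2\le j\le n$, put
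$$M_j=\bigoplus_{i\le j,\ i\equiv j\ (\mathrm{mod}\ 2)}\textstyle\bigwedge^i,$$
viewed as a quotient of $E^+$ or $E^-$. Then $M_{n-1}=A$ and $M_n\cong DA$. So $M=\bigoplus_{j=1}^nM_j$ is a generator-cogenerator.

For $j\ge2$, the submodule $\bigwedge^j=\operatorname{rad}^{\lfloor j/2\rfloor}M_j$ is the last nonzero radical power of $M_j$. The quotient $M_j/\bigwedge^j$ is $M_{j-2}$ or is semisimple, so it lies in $\operatorname{add}M$. We need two facts for $j\ge2$.

**(a)** *Every map $M_j\to M_i$ with $i<j$ kills $\bigwedge^j$.*

This follows from Loewy lengths unless $j$ is odd and $i=j-1$. In that case the map induces a linear form $\lambda\colon\bigwedge^1\to k$ on tops. The relation $v\cdot(v\wedge u)=0$ in $M_j$ gives $\lambda(v)\,v\wedge u=0$ for all $u,v\in\bigwedge^1$. So $\lambda=0$. The image of the map therefore lies in $\operatorname{rad}M_i$, and the map kills $\bigwedge^j$.

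**(b)** *Every endomorphism of $M_j$ is a scalar plus a map into $\operatorname{rad}M_j$.*

For even $j$ this is clear, since $M_j$ is cyclic. For odd $j$, let $\gamma$ be the induced endomorphism of the top $\bigwedge^1$. The same relation gives $\gamma(v)\wedge v\wedge u=0$ for all $u,v$. Since $n\ge3$, we get $\gamma(v)\in kv$ for every $v$. So $\gamma$ is a scalar.

It follows that the $M_j$ are indecomposable and pairwise non-isomorphic, and that endomorphisms of $M_j$ act on $\bigwedge^j$ by scalars.

View left $\operatorname{End}(M)$-modules as covariant functors on $\operatorname{add}M$. Let $S_j$ be the simple top of $\operatorname{Hom}(M_j,-)$. Put $\Delta_1=\operatorname{Hom}(M_1,-)$, and for $j\ge2$ define $\Delta_j$ by the exact sequence
$$0\to\operatorname{Hom}(M_j/\textstyle\bigwedge^j,-)\to\operatorname{Hom}(M_j,-)\to\Delta_j\to0 .$$
Each $\Delta_j$ has projective dimension at most one. By (a) and (b), $\Delta_j(M_i)=0$ for $i<j$, and $\Delta_j(M_j)=k$. So the kernel of $\Delta_j\to S_j$ has only composition factors $S_i$ with $i>j$.

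Descending induction gives $\operatorname{pd}S_j\le n-j+1$. Hence $\operatorname{gl.dim}\operatorname{End}(M)\le n$. Together with the lower bound and Theorem A, this gives
$$n\le\operatorname{ext.dim}_\nu A+2\le\operatorname{rep.dim}A\le n .\qquad∎$$
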